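# Score, length and the detection limit in gapped local alignment of weakly similar sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare two i.i.d. sequences of length $n$ through the local score obtained by summing likelihood ratios over all gapped alignments. We prove that, when the similarity $\rho$ between matched letters is small, this model is governed by the Kardar–Parisi–Zhang equation, and we compute its leading asymptotics exactly. With an explicit scale $L$ of order $\rho^{-4}$, the best chance segment of length $24uL\log n$ has score close to $(3u^{1/3}-u)\log n$. This gives the location of the logarithmic–linear phase transition, the Karlin–Altschul parameter and the length of the optimal segment. For every $\rho$ we find the sharp length above which a similar region can be detected. As $\rho\to0$ this length is equivalent to $24L\log n$, so it is proportional to the inverse *square* of the information per letter. We also determine when the length of a segment adds power to its score.

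**Keywords:** local score; gapped alignment; KPZ equation; phase transition; detection threshold.
**MSC:** 60K35, 60F10, 60H15, 62F03, 92D20.

## 1 Introduction

**1.1** The local score of a sequence is the largest total score of one of its segments. For centered i.i.d. scores, Chabriac, Lagnoux, Mercier and Vallois [9] found the joint limit law of the height and the rise time of the highest complete excursion of the Lindley process. They expected a test using both a score and a length to be more powerful than one using the score only. A principal use of local scores is the comparison of two sequences with insertions and deletions. There, three questions lie behind their programme.

1. Which pairs (score, length) occur by chance?
2. How long must a region of true similarity be for some test to detect it?
3. Does the length add power to the score?

Without gaps, the Karlin–Altschul parameter solves an explicit equation [12, 17], and a similarity carrying $H$ nats per letter is detected from length $2\log n/H$ on [3]. With gaps, there is a transition between logarithmic and linear growth [4, 23], but the constants are only defined as limits and are obtained by simulation. The explicit approximations of [21] require a bounded number of gaps or a large gap cost.

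Hwa and Lässig [15] proposed a scaling theory based on the Kardar–Parisi–Zhang (KPZ) equation. It predicts that the critical score grows like the cube root of the length. It also predicts that, at distance $\varepsilon$ from the transition, the optimal score and length scale like $\varepsilon^{-1/2}$ and $\varepsilon^{-3/2}$. To our knowledge these predictions have not been proved in any regime for actual sequences, where scores involving a common letter are dependent.

**1.2** We answer the three questions for weakly similar sequences, the "twilight zone" of sequence comparison. We use the score that sums over alignments, known as the Forward score [14, 22], because it is a log-likelihood ratio. Theorem 3.1 gives the score–length law, with the exponents of [15] and exact constants. Theorem 3.2 gives the detection threshold $2\log n/I$ for every $\rho$, and shows that

$$I\sim\frac{H^2}{3\bar\alpha^4D}\qquad(\rho\to0),$$

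where $\bar\alpha$ and $D$ are explicit moments of the gap law. Theorem 3.3 shows that knowing the length of the *optimal* segment does not lower the detection threshold of the local score. Comparing *every* segment with a threshold that depends on its length does lower it, by an explicit factor.

The explicit formulas hold in the limit $n\to\infty$ followed by $\rho\to0$, for gaps of bounded length. We claim nothing about the Smith–Waterman maximum over alignments, or about critical exponents at fixed $\rho$.

**1.3** For directed polymers with independent weights, convergence to the KPZ equation is due to Alberts, Khanin and Quastel [2] (see also [6]), and the weak-noise free energy to Nakashima [19]. We follow their scheme of chaos expansion and coarse graining, and we use the exact exponents of Das and Tsai [11]. Our main additional tool is a conditional convergence result, which survives the sharing of letters. It controls all positive moments, and it allows a second moment argument over the $n^2$ starting points.

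Among related works, Berger and Legrand [5] treat disorder built from two sequences in a heavy-tailed regime, where the limiting noise is correlated. Kim and Lamacraft [18] study inference for a planted polymer by non-rigorous methods. Jeong and Pernice [16] compare null and planted models for the deletion channel.

Section 2 states the continuum limit and the growth rates. Section 3 applies them to the local score. All proofs are in Section 4.

## 2 Theoretical results

### 2.1 Notation

Let $p,q$ be laws with full support on a finite alphabet. Under $\mathbb P$, the sequences $X=(X_i)_{i\ge1}$ and $Y=(Y_j)_{j\ge 1}$ are independent and i.i.d., with laws $p$ and $q$. Matched letters of related sequences have a positive joint law with the same marginals, other than $p\otimes q$. Any such law can be written $p(a)q(b)(1+\rho h(a,b))$, where $\rho>0$ and

$$\sum_a p(a)h(a,b)=\sum_b q(b)h(a,b)=0,\qquad \sum_{a,b}p(a)q(b)h(a,b)^2=1. \tag{2.1}$$

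Its mutual information $H$ is equivalent to $\rho^2/2$ as $\rho\to0$. By (2.1), $|h|$ is bounded in terms of $p$ and $q$, and all our estimates are uniform in $h$. A site $v=(i,j)$ has row $i$ and column $j$, and we put $h_v=h(X_i,Y_j)$.

Let $\mu$ be a law on $\{1,\dots,R\}^2$ whose support generates the group $\mathbb Z^2$. Let $\tau=(\tau_k)_{k\ge0}$ be the random walk from $0$ with steps $(\alpha,\beta)\sim\mu$, with probability $\mathbf P$ and expectation $\mathbf E$. It lists the matched pairs: a step skips $\alpha-1$ letters of $X$ and $\beta-1$ letters of $Y$. Set

$$\bar\alpha=\mathbf E\alpha,\qquad \gamma=\frac{\mathbf E\beta}{\bar\alpha},\qquad D=\frac{\operatorname{Var}(\beta-\gamma\alpha)}{\bar\alpha}>0,\qquad L=\frac{\bar\alpha^4D}{\rho^4},\qquad w=\sqrt{DL}.$$

A *segment* is a pair $(v,\ell)$, where $v=(i,j)$ is its start and $\ell$ its length. Its weight is

$$Z_\ell(v)=\mathbf E\prod_{u\in v+\tau,\ \operatorname{row}(u)<i+\ell}(1+\rho h_u),\qquad Z_\ell=Z_\ell(1,1).$$

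A path uses each letter at most once, so

$$\mathbb E[Z_\ell(v)\mid X]=\mathbb E[Z_\ell(v)\mid Y]=1. \tag{2.2}$$

The law $\mathbb Q_{\ell,v}$ with density $Z_\ell(v)$ describes sequences that are related on this segment, along a hidden path $v+\tau$.

The laws $p,q,\mu$ are fixed throughout. Constants $c,C$ do not depend on $\rho$, while $C_\rho$ may.

### 2.2 The continuum limit

Let $\mathcal Z_T(x,y)$ be the fundamental solution of $\partial_t\mathcal Z=\frac12\partial_y^2\mathcal Z+\xi\mathcal Z$, where $\xi$ is space-time white noise. Its logarithm solves the KPZ equation.

Fix $T\ge1$ and put $N=\lfloor TL\rfloor$, $J=\lfloor\gamma N\rfloor$ and $W=\lfloor w\rfloor$. For a site $s$ in rows $1,\dots,R$ and a site $s'$ in rows $N+1,\dots,N+R$, define

$$K(s,s')=\mathbf E\Big[\prod_{u\in s+\tau,\ \operatorname{row}(u)\le N}(1+\rho h_u)\ ;\ s'\text{ is the first point of }s+\tau\text{ beyond row }N\Big].$$

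For $z\in\mathbb Z$, $r,r'\le R$ and $x,y\in(0,1]$, set

$$\mathcal K^z(r,x;r',y)=W\,K\big((r,\lceil xW\rceil),\ (N+r',J+zW+\lceil yW\rceil)\big),$$

$$\mathcal K^z_\infty(r,x;r',y)=\frac{\mathbf P(\alpha\ge r')}{\bar\alpha}\,\mathcal Z_T(x,z+y).$$

These are random elements of $\mathcal H=L^2\big((\{1,\dots,R\}\times(0,1])^2\big)$, with counting measure in $r$ and $r'$. Let $B$ denote the letters of $Y$ in the $W$ starting columns and the $W$ ending columns of $\mathcal K^z$.

**Proposition 2.1.** *Fix $T\ge1$. The bounds below hold for small $\rho$, with constants depending on $T$ and $\nu$.*

*(a) For every $\nu\ge1$, each value of $\mathcal K^z$ has $L^\nu(\mathbb P)$ norm at most $Ce^{-|z|/2}$.*

*(b) Let $\Phi:\mathcal H\to\mathbb R$ be bounded and Lipschitz. As $\rho\to0$, both $\mathbb E[\Phi(\mathcal K^z)\mid Y]$ and $\mathbb E[\Phi(\mathcal K^z)\mid X,B]$ converge in probability to $E\,\Phi(\mathcal K^z_\infty)$.*

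*(c) For all $x,y$, we have $\mathbb E\big(\log^-\mathcal K^0(1,x;1,y)\big)^2\le C$.*

### 2.3 Growth rates

Put $\Lambda(\lambda)=(\lambda^3-\lambda)/24$.

**Theorem 2.2.** *Let $\lambda,\varepsilon>0$. If $\rho$ is small enough, then for all large $\ell$,*

$$\Big|\frac L\ell\log\mathbb EZ_\ell^\lambda-\Lambda(\lambda)\Big|\le\varepsilon,\qquad \Big|\frac L\ell\,\mathbb E\log Z_\ell+\frac1{24}\Big|\le\varepsilon .$$

## 3 Application to the local score

Segments now start in $[1,n]^2$ and have length at most $n$. The natural unit of length is

$$\ell_n=24L\log n .$$

Given a penalty $\theta\in\mathbb R$, the score of a segment and the local score are

$$S_\ell(v)=\log Z_\ell(v)-\frac{\theta\ell}{24L},\qquad M_n=\max_{v,\ell}S_\ell(v).$$

Let $(v_n,\Theta_n)$ be the optimal segment, with ties broken in a fixed order. We write $V_n\rightsquigarrow a$ if, for every $\varepsilon>0$ and every small enough $\rho$, we have $\mathbb P(|V_n-a|>\varepsilon)\to0$ as $n\to\infty$.

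### 3.1 Score and length for unrelated sequences

**Theorem 3.1.** *(a) For every $u>0$,*

$$\frac1{\log n}\max_{v}\ \log Z_{\lfloor u\ell_n\rfloor}(v)\ \rightsquigarrow\ 3u^{1/3}-u .$$

*(b) If $\theta>-1$, then*

$$\frac{M_n}{\log n}\rightsquigarrow\frac{2}{\sqrt{1+\theta}},\qquad \frac{\Theta_n}{\ell_n}\rightsquigarrow(1+\theta)^{-3/2}.$$

*(c) If $\theta<-1$ and $\rho$ is small, then $\mathbb P(M_n\ge n/C_\rho)\to1$.*

Thus the phase transition is at $\theta=-1+o(1)$. The Karlin–Altschul parameter, defined by $M_n\approx(2/\lambda)\log n$, is $\lambda=\sqrt{1+\theta}$. At $\theta=-1$ the best score at length $u\ell_n$ is close to $3u^{1/3}\log n$. These are the three exponents predicted in [15].

### 3.2 The detection limit

Let $\mathbb Q_n$ be the average of $\mathbb Q_{\ell,v}$ over $v\in[1,n]^2$, where $\ell$ depends on $n$. Parts (a)–(c) below hold for every $\rho$.

**Theorem 3.2.** *(a) The limit $I=\lim_\ell \ell^{-1}\mathbb E[Z_\ell\log Z_\ell]$ exists and is strictly positive.*

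*(b) If $\ell I/\log n$ tends to a limit in $(0,2)$, then $\|\mathbb Q_n-\mathbb P\|_{TV}\to0$. Hence no test detects the similarity.*

*(c) If $\ell I/\log n$ tends to a limit in $(2,\infty)$, both errors of the following test tend to $0$: reject $\mathbb P$ when some segment $(v,k)$ satisfies*

$$\log Z_k(v)\ge 2\log n+2\log k+\log\log n. \tag{3.1}$$

*(d) As $\rho\to0$,*

$$I\sim\frac1{12L}=\frac{\rho^4}{12\,\bar\alpha^4D}\sim\frac{H^2}{3\bar\alpha^4D}.$$

The critical length $2\log n/I$ is therefore equivalent to $\ell_n$. Halving the information per letter doubles the required length without gaps, and quadruples it with gaps. The number $I$ is the information rate of a channel with synchronization errors, whose existence goes back to Dobrushin [13].

### 3.3 The contribution of the length

For $-1<\theta<2$ put

$$u_\theta=\frac{2}{(2-\theta)\sqrt{1+\theta}},$$

and put $u_\theta=\infty$ for $\theta\ge2$. Then $u_\theta\ge1$, with equality only at $\theta=0$.

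**Theorem 3.3.** *Let $\theta>-1$, $u>0$ and $\ell=\lfloor u\ell_n\rfloor$. The following holds for small enough $\rho$.*

*(a) If $u>u_\theta$, a test rejecting $\mathbb P$ for large $M_n$ has both errors tending to $0$.*

*(b) If $u<u_\theta$, the total variation distance between the laws of $(M_n,v_n,\Theta_n)$ under $\mathbb P$ and under $\mathbb Q_n$ tends to $0$.*

So the pair $(M_n,\Theta_n)$ has the same threshold $u_\theta$ as $M_n$ alone. In contrast, (3.1) compares each score $S_k(v)$ with a function of $k$, and it works for all $u>1$, whatever $\theta$ is. The gain $u_\theta$ tends to infinity at the phase transition.

## 4 Proofs

### 4.1 Auxiliary results

Let $\varphi_t$ be the centered Gaussian density of variance $t$. We use three known facts.

1. The field $\mathcal Z_T$ is continuous and strictly positive, and its supremum over a compact set has all moments. It satisfies the Chapman–Kolmogorov equation, with independent factors over disjoint time intervals. The law of the field $\mathcal Z_T(x+a,y+b)/\varphi_T(y+b-x-a)$ does not depend on $(a,b)$. See [1].
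2. For every $\lambda>0$, $T^{-1}\log E\mathcal Z_T(0,0)^\lambda\to\Lambda(\lambda)$ as $T\to\infty$ [11].
3. For large $T$, $E\log\mathcal Z_T(0,0)\ge-T/24-CT^{1/3}$. This follows from the lower tail bound of [10].

Let $\overline{\mathcal Z}_T(z)$ be the supremum of $\mathcal Z_T(x,z+y)$ over $[0,1]^2$. Let $\underline{\mathcal Z}_T$ be the infimum of $\mathcal Z_T$ over $[0,1]^2$.

**Lemma 4.1.** *Let $\lambda,\varepsilon>0$ and $\lambda'=\max(\lambda,1)$. For large $T$,*

$$\Big(\sum_{z\in\mathbb Z}\big(E\,\overline{\mathcal Z}_T(z)^\lambda\big)^{1/\lambda'}\Big)^{\lambda'}\le e^{T(\Lambda(\lambda)+\varepsilon)}, \tag{4.1}$$

$$P\big(\underline{\mathcal Z}_T\ge e^{T(\Lambda'(\lambda)-\varepsilon)}\big)\ge e^{-T(\lambda^3/12+\varepsilon)}. \tag{4.2}$$

**Proof.** By fact 1, for $T\ge1$ the variable $\overline{\mathcal Z}_T(z)$ is stochastically dominated by

$$\exp\Big(\frac12-\frac{((|z|-1)^+)^2}{2T}\Big)\,\overline{\mathcal Z}_T(0). \tag{4.3}$$

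The same comparison holds for integrals over unit squares. Let $A_{a,b}$ be the integral of $\mathcal Z_T$ over $[a,a+1]\times[b,b+1]$.

Splitting a time interval of length $T+2$ into intervals of lengths $1,T,1$ gives

$$\underline{\mathcal Z}_{T+2}\ge U A_{0,0}U',\qquad \overline{\mathcal Z}_{T+2}(0)\le\sum_{a,b\in\mathbb Z}V_aA_{a,b}V'_b .$$

In each product the three factors are independent. The variables $U,U'$ are copies of $\underline{\mathcal Z}_1>0$, and $V_a,V_a'$ have $\lambda$-th moments at most $Ce^{-|a|}$. We use Minkowski's inequality if $\lambda\ge1$ and the subadditivity of $t^\lambda$ otherwise, and obtain

$$E\,\overline{\mathcal Z}_{T+2}(0)^\lambda\le C\,EA_{0,0}^\lambda\le C'\,E\,\underline{\mathcal Z}_{T+2}^\lambda .$$

By fact 2, the $\lambda$-th moments of the supremum and of the infimum both have growth rate $\Lambda(\lambda)$. Summing (4.3) over $z$ gives (4.1).

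Under the law tilted by $\underline{\mathcal Z}_T^\lambda$, Chernoff's bound shows that $T^{-1}\log\underline{\mathcal Z}_T\to\Lambda'(\lambda)$ in probability. Undoing the tilt gives (4.2), because $\lambda\Lambda'(\lambda)-\Lambda(\lambda)=\lambda^3/12$. ∎

**Lemma 4.2.** *Let $\Omega_0,\dots,\Omega_m$ be probability spaces. Suppose each $f_k\ge0$ on $\Omega_{k-1}\times\Omega_k$ is at least $a$ outside a set of measure at most $1/100$. Then $\int\prod_{k=1}^m f_k\ge\frac12(a/2)^m$.*

**Proof.** Call $x\in\Omega_{k-1}$ good if $f_k(x,\cdot)\ge a$ on a set of measure at least $9/10$, and call all points of $\Omega_m$ good. In each space the good points have measure at least $9/10$. For a good $x$, the good points $y$ with $f_k(x,y)\ge a$ have measure at least $8/10$. Integrate over chains of such points. ∎

**Lemma 4.3.** *Let $F\ge0$ depend on the first $k$ letters of $X$ and of $Y$. Suppose that $\mathbb EF>0$, $\mathbb E[F\mid X]\le b$ and $\mathbb E[F\mid Y]\le b$. Let $\Sigma$ be the sum of the translates of $F$ to the sites of $[1,n]^2$. Then*

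$$\frac{\operatorname{Var}\Sigma}{(\mathbb E\Sigma)^2}\le\frac{4k^2\|F\|_\infty}{n^2\,\mathbb EF}+\frac{4kb}{n\,\mathbb EF}.$$

**Proof.** At most $4n^2k^2$ pairs of translates share both rows and columns. Each contributes at most $\|F\|_\infty\mathbb EF$. At most $4n^3k$ pairs share only rows or only columns. Such a pair is independent given the shared sequence, so it contributes at most $b\,\mathbb EF$. All other pairs are independent. ∎

### 4.2 Proof of Proposition 2.1

Let $g(v)=\mathbf P(v\in\tau)$. We have the classical estimates (see [20])

$$g(i,j)\le \frac{C}{\sqrt{1+i}}\,e^{-c(j-\gamma i)^2/(1+i)},\qquad \lim_{i\to\infty}\sqrt i\,\sup_j\big|\bar\alpha\, g(i,j)-\varphi_{Di}(j-\gamma i)\big|=0. \tag{4.4}$$

Indeed, $2g$ is the Green function of the strongly aperiodic walk with step law $(\delta_0+\mu)/2$. Summing its Gaussian upper bound and its local limit theorem over time gives (4.4).

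Let $e(v,s')\le g(s'-v)$ be the probability that $s'$ is the first point of $v+\tau$ beyond row $N$. Expanding the product in $K$ gives $K=\sum_{k\ge 0} K^{(k)}$, where $K^{(0)}=e(s,s')$ and

$$K^{(k)}=\rho^k\sum g(v_1-s)\,g(v_2-v_1)\cdots g(v_k-v_{k-1})\,e(v_k,s')\,h_{v_1}\cdots h_{v_k}. \tag{4.5}$$

The sum is over chains of sites in rows at most $N$ that increase strictly in both coordinates.

*The products $h_{v_1}\cdots h_{v_k}$ over distinct chains are orthonormal.* If a row or a column is used by only one of two chains, their scalar product vanishes by (2.1). Two increasing chains with the same rows and the same columns coincide.

**Proof of (a).** By (4.4), for $i\le N+R$ the function $j\mapsto g(i,j)^2e^{|j-\gamma i|/W}$ has supremum at most $C/(1+i)$ and sum at most $C/\sqrt{1+i}$.

A chain in (4.5) has $k+1$ increments. Their values of $j-\gamma i$ add up to $zW+O(W)$, and one of them spans at least $(N-R)/(k+1)$ rows. We bound this increment by the supremum and sum over the $k$ others. Since $W^2/N$ and $\rho^2\sqrt N$ are bounded, the Dirichlet integral gives

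$$\mathbb E\big(WK^{(k)}\big)^2\le \frac{C^{k+1}(k+1)^2}{\Gamma(k/2+1)}\,e^{-|z|}. \tag{4.6}$$

The variable $K^{(k)}$ has degree $2k$ in the independent letters. Hypercontractivity on finite product spaces [24, Chapter 10] gives $\|K^{(k)}\|_\nu\le C_\nu^{k}\|K^{(k)}\|_2$. Summing over $k$ proves (a).

**Proof of (b).** Give the site $(i,j)$ the coordinates $(i/L,\,(j-\gamma i)/w)$, so that it has area $1/(Lw)$. The definition of $L$ means that $\rho=\bar\alpha w/\sqrt{Lw}$. Hence $WK^{(k)}$ is a multilinear form in the variables $h_v/\sqrt{Lw}$, whose kernel is a product of $k$ factors $\bar\alpha w g$ and one factor $We$.

Fix $k$ and $\delta>0$. Consider the chains whose increments have time at least $\delta$ and spatial size at most $1/\delta$. By (4.4), on these chains the kernel converges uniformly to

$$\frac{\mathbf P(\alpha\ge r')}{\bar\alpha}\ \varphi_{t_1}(x_1-x)\,\varphi_{t_2-t_1}(x_2-x_1)\cdots\varphi_{T-t_k}(z+y-x_k).$$

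This is the $k$-th Wiener chaos kernel of $\mathcal K_\infty^z$. The computation leading to (4.6) shows that the other chains contribute at most $C_k\sqrt\delta$ to the second moment. By (4.6), large $k$ are negligible, uniformly in $\rho$.

We approximate the finitely many remaining kernels by step functions. These are supported on products of rectangles $\Delta_1\times\dots\times\Delta_k$ whose time intervals are separated from each other and from $0$ and $T$. Since $w=o(L)$, any choice of sites in such rectangles is a chain when $\rho$ is small. By orthonormality, $\mathcal K^z$ is therefore approximated in $L^2(\mathbb P;\mathcal H)$, to any accuracy, by a polynomial in finitely many sums

$$\xi_\rho(\Delta)=\frac1{\sqrt{Lw}}\sum_{v\in\Delta}h_v .$$

The same polynomial in the white noise variables $\xi(\Delta)$ approximates $\mathcal K^z_\infty$. For small $\rho$ these sums do not involve $B$.

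It remains to show that they converge jointly to white noise, conditionally on $Y$ and conditionally on $X$. A linear combination of them has the form $(Lw)^{-1/2}\sum_v f(v)h_v$, where $f$ is a step function with compact support. Given $Y$, it is a sum over rows of independent centered terms, each bounded by $C\sqrt{w/L}\to0$. Its conditional variance is $L^{-1}\sum_iV_i$, where

$$V_i=\frac1w\sum_a p(a)\Big(\sum_j f(i,j)\,h(a,Y_j)\Big)^2 .$$

The mean of this variance tends to $\int f^2$. We have $\mathbb EV_i^2\le C$, and the $V_i$ form a $Cw$-dependent sequence. So the conditional variance converges in probability to $\int f^2$, and Lindeberg's theorem applies. The argument given $X$ is the same, with columns in place of rows.

**Proof of (c).** We adapt the convexity argument of [7, 8], working conditionally on $Y$. Write $\mathcal K$ for the value $\mathcal K^0(1,x;1,y)$, viewed as a function of the word $\omega=(X_1,\dots,X_N)$. Let $\nabla_i(\omega,a)$ be its increment when $\omega_i$ is replaced by $a$. Put

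$$\Gamma(\omega)=\sum_i\max_a\nabla_i(\omega,a)^2,\qquad V=1+\mathbb E[\mathcal K^2+\Gamma\mid Y].$$

Given $Y$, (4.5) is the Hoeffding decomposition in $\omega$. Hence

$$V\le1+C\sum_k(k+1)\,\mathbb E\big[(WK^{(k)})^2\mid Y\big],$$

and the proof of (a) gives $\mathbb EV^3\le C$.

By (4.4), $\mathbb E[\mathcal K\mid Y]=WK^{(0)}\ge2c_0$ for some constant $c_0>0$. By the Paley–Zygmund and Markov inequalities, the set

$$\mathcal G=\{\omega:\ \mathcal K(\omega)\ge c_0,\ \Gamma(\omega)\le CV^2\}$$

has conditional probability at least $c/V$.

Weight the paths proportionally to their contribution to $\mathcal K(\omega)$. Jensen's inequality and the bound $\log(1+t)\ge t-t^2$ for small $t$ give, for every $\omega'$,

$$\log\mathcal K(\omega')\ge\log\mathcal K(\omega)+\sum_i\Big(\frac{\nabla_i(\omega,\omega'_i)}{\mathcal K(\omega)}-C\rho^2\,\mathbf 1_{\{\omega_i'\ne\omega_i\}}\Big).$$

Let $f(\omega')$ be the maximum of the right side over $\omega\in\mathcal G$. Then $f\le\log\mathcal K$ everywhere, and $f\ge\log c_0$ on $\mathcal G$.

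For each $\omega\in\mathcal G$, the squared oscillations of the $N$ summands add up to at most $CV^2+C\rho^4N\le C'V^2$. The one-sided Efron–Stein inequality therefore gives $\operatorname{Var}(f\mid Y)\le CV^2$. Together with $\mathbb P(\mathcal G\mid Y)\ge c/V$, this yields $\mathbb E[(f^-)^2\mid Y]\le CV^3$. Taking expectations proves (c). ∎

### 4.3 Proof of Theorem 2.2

Changing $\ell$ by less than $N$ changes $\log Z_\ell$ by at most $C_\rho$, so we may take $\ell=mN$. Cut the rows into $m$ blocks of $N$ rows. At the $k$-th boundary, *cell* $z$ consists of the columns $kJ+zW+1,\dots,kJ+(z+1)W$.

By the Markov property of $\tau$, the weight $Z_\ell$ is obtained by multiplying $m$ translates of $K$. The restriction of the $k$-th translate to cells $z$ and $z'$ is, after rescaling, a copy of $\mathcal K^{z'-z}$. Its Hilbert–Schmidt norm is the norm of that copy in $\mathcal H$.

**Upper bound on the moments.** Summing over sequences of cells with $z_0=0$,

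$$Z_\ell\le\sqrt{RW}\sum_{z_1,\dots,z_m}\ \prod_{k=1}^m\big\|\mathcal K_k^{z_k-z_{k-1}}\big\| .$$

Fix a sequence with a nonzero term. A path advances by at least $N/R-1>2W$ columns in each block, so the cells are disjoint and ordered. Let $B_k$ be the letters of $Y$ in the $k$-th cell. Given $B_0,\dots,B_m$, the factors are independent, and the law of the $k$-th depends only on $(B_{k-1},B_k)$. Applying the Cauchy–Schwarz inequality to the even and odd indices gives

$$\mathbb E\prod_k\big\|\mathcal K_k^{z_k-z_{k-1}}\big\|^\lambda\le\prod_k\phi_\rho(z_k-z_{k-1}),\qquad \phi_\rho(z)=\big\|\,\mathbb E\big[\|\mathcal K^z\|^\lambda\mid B\big]\big\|_{L^2(\mathbb P)} .$$

With $\lambda'=\max(\lambda,1)$, Minkowski's inequality or subadditivity yields

$$\mathbb EZ_\ell^\lambda\le C_\rho\Big(\sum_z\phi_\rho(z)^{1/\lambda'}\Big)^{\lambda'm}.$$

By Proposition 2.1 (a) and (b), $\phi_\rho(z)\le Ce^{-\lambda|z|/2}$, and as $\rho\to0$,

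$$\phi_\rho(z)\to E\|\mathcal K^z_\infty\|^\lambda\le R^{\lambda/2}\,E\,\overline{\mathcal Z}_T(z)^\lambda .$$

We choose $T$ large in (4.1) and then $\rho$ small. Dominated convergence gives the upper bound.

**Lower bound on the moments.** We prove a stronger statement, which is needed again for Theorem 3.1.

**Proposition 4.4.** *Let $\lambda,\varepsilon>0$. For small $\rho$ and large $\ell$ there is a function $F$ of the first $C\ell$ letters of $X$ and $Y$, with values in $[0,1]$, such that:*

1. *on $\{F>0\}$, we have $\max_{j\le W}\log Z_\ell(1,j)\ge(\Lambda'(\lambda)-\varepsilon)\ell/L$;*
2. *$\mathbb EF\ge\exp\big(-(\lambda^3/12+\varepsilon)\ell/L\big)$;*
3. *$\mathbb E[F\mid X]$ and $\mathbb E[F\mid Y]$ are at most $e^{\varepsilon\ell/L}\,\mathbb EF$.*

**Proof.** Take $T$ large and put $\kappa=\bar\alpha^{-1}e^{T(\Lambda'(\lambda)-\varepsilon/2)}$. For $f\in\mathcal H$ define

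$$\Phi(f)=\Big(1-\frac{20}{\kappa}\big\|(\kappa-f(1,\cdot\,;1,\cdot))^+\big\|_{L^2([0,1]^2)}\Big)^+ .$$

By (4.2), the number $\pi=E\Phi(\mathcal K^0_\infty)$ is at least $e^{-T(\lambda^3/12+\varepsilon/2)}$.

Use cell $0$ at every boundary. Let $\Phi_k$ be $\Phi(\mathcal K^0_k)$ multiplied by the indicator of the event

$$\Big\{\mathbb E[\Phi(\mathcal K_k^0)\mid Y]\le2\pi,\quad \mathbb E[\Phi(\mathcal K_k^0)\mid X,B_{k-1},B_k]\le2\pi\Big\}.$$

Set $F=\prod_{k=1}^m\Phi_k$.

If $F>0$, each $\mathcal K_k^0(1,\cdot\,;1,\cdot)$ is at least $\kappa/2$ outside a set of measure $1/100$. By Lemma 4.2, the average of $Z_\ell(1,j)$ over $j\le W$ is then at least $\frac12(\kappa/4)^m$.

By Proposition 2.1 (b), $\mathbb E[\Phi_k\mid B_{k-1},B_k]\to\pi$ in probability as $\rho\to0$. The $\Phi_k$ are independent given $B_0,\dots,B_m$. A second use of Lemma 4.2 gives $\mathbb EF\ge\frac12(\pi/4)^m$ for small $\rho$.

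The $\Phi_k$ are also independent given $Y$, and given $(X,B_0,\dots,B_m)$. Hence $\mathbb E[F\mid Y]$ and $\mathbb E[F\mid X]$ are at most $(2\pi)^m$. Since $m\approx\ell/(TL)$, the three assertions follow when $T$ is large. ∎

Items 1 and 2 give

$$W\,\mathbb EZ_\ell^\lambda\ge\exp\Big(\big(\Lambda(\lambda)-(1+\lambda)\varepsilon\big)\frac{\ell}{L}\Big),$$

which is the required lower bound.

**The mean of $\log Z_\ell$.** For the upper bound, use $\mathbb E\log Z_\ell\le\lambda^{-1}\log\mathbb EZ_\ell^\lambda$ with $\lambda$ small.

For the lower bound, keep only the paths that pass through cell $0$ with $r=1$ at every boundary. Jensen's inequality and an average over the starting column give

$$\mathbb E\log Z_{mN}\ge m\,\mathbb E\iint\log\mathcal K^0(1,x;1,y)\,dx\,dy .$$

By Proposition 2.1 (c), replacing $\mathcal K^0$ by $\max(\mathcal K^0,\delta)$ changes this expectation by at most $C/\log(1/\delta)$. The truncated functional is Lipschitz on $\mathcal H$, so parts (a) and (b) apply to it. As $\rho\to0$, the lower limit of the expectation is therefore at least

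$$\iint E\log\mathcal Z_T(x,y)\,dx\,dy-\log\bar\alpha .$$

By facts 1 and 3 this is at least $-T/24-o(T)$. Taking $T$ large completes the proof. ∎

### 4.4 Proof of Theorem 3.1

Let $\lambda,\eta>0$. By Theorem 2.2, for small $\rho$ and every $\ell\ge1$,

$$\mathbb EZ_\ell^\lambda\le C_\rho\exp\Big(\frac{\lambda\ell}{24L}(\lambda^2-1+\eta)\Big). \tag{4.7}$$

Apply Markov's inequality and a union bound. With probability tending to one, every segment, of any length $\ell=u\ell_n$, satisfies

$$\frac{\log Z_\ell(v)}{\log n}\le\frac{2+\eta}{\lambda}+u(\lambda^2-1+2\eta). \tag{4.8}$$

**(a)** The choice $\lambda=u^{-1/3}$ in (4.8) gives the upper bound.

For the lower bound, take $\lambda$ slightly smaller than $u^{-1/3}$. Apply Proposition 4.4 with $\ell=\lfloor u\ell_n\rfloor$ and $\varepsilon$ small. Since $\ell/L\sim24u\log n$ and $u\lambda^3<1$, we get $\mathbb EF\ge n^{-2+\delta}$ for some $\delta>0$. The conditional expectations of $F$ are at most $n^{1/2}\,\mathbb EF$.

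By Lemma 4.3, with probability tending to one some translate of $F$ to a site of $[1,n-W]^2$ is positive. Some segment then satisfies

$$\frac{\log Z_\ell(v)}{\log n}\ge u(3\lambda^2-1)-25u\varepsilon .$$

The right side is as close to $3u^{1/3}-u$ as we wish.

**(b)** The function $\Psi(u)=3u^{1/3}-(1+\theta)u$ has a unique maximum, at $u_0=(1+\theta)^{-3/2}$. Its value there is $2/\sqrt{1+\theta}$. Part (a) gives the lower bound on $M_n$.

Let $u_-<u_0<u_+$. Use (4.8) with $\lambda=u_-^{-1/3}$ for $u\le u_-$, with $\lambda=u_+^{-1/3}$ for $u\ge u_+$, and with $\lambda=u_0^{-1/3}$ in between. For small $\eta$, the resulting bound on $S_\ell(v)/\log n$ increases with $u$ in the first range and decreases in the second. It is thus at most $\Psi(u_-)$, $\Psi(u_+)$ and $\Psi(u_0)$ in the three ranges, up to $O(\eta)$. Both assertions follow.

**(c)** By Theorem 2.2, $\mathbb ES_n(1,1)\ge2n/C_\rho$ for large $n$. The variable $S_n(1,1)$ depends on $O(n)$ letters, and changing one of them changes it by a bounded amount. The bounded differences inequality concludes the proof. ∎

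### 4.5 Proof of Theorem 3.2

Write $\mathbb Q=\mathbb Q_{\ell,(1,1)}$, enlarged to include the hidden path. We first show that

$$\ell^{-1}\log Z_\ell\to I\quad\text{in $\mathbb Q$-probability.} \tag{4.9}$$

Fix $k$. Let $\sigma$ consist of the points $\tau_k,\tau_{2k},\dots,\tau_{mk}$, where $\tau_{mk}$ is the last of them in the segment, together with all later points of the path in the segment. Let $\widehat Z$ be defined like $Z_\ell$, with $\mathbf E$ replaced by $\mathbf E[\,\cdot\mid\sigma]$.

Given $\sigma$, the path consists of independent bridges using disjoint letters. Under $\mathbb Q$, the variable $\log\widehat Z$ is thus, up to a bounded term, the sum of the first $m$ terms of a bounded i.i.d. sequence. Since $m/\ell\to1/(k\bar\alpha)$, the ratio $\ell^{-1}\log\widehat Z$ converges in probability to a constant $I_k$.

We compare $Z_\ell$ with $\widehat Z$ in both directions. First, $Z_\ell\ge\mathbf P(\sigma)\widehat Z$. Here $-\ell^{-1}\log\mathbf P(\sigma)$ converges to a limit at most $2\log(Rk)/k$, because $\tau_k$ takes at most $(Rk)^2$ values. Second, $\widehat Z$ is the conditional density of the letters given $\sigma$, so $E_{\mathbb Q}[Z_\ell/\widehat Z]=1$. Therefore, for every $\varepsilon>0$, with probability tending to one,

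$$I_k-\frac{2\log(Rk)}k-\varepsilon\le\frac{\log Z_\ell}{\ell}\le I_k+\varepsilon .$$

Letting $k\to\infty$ proves (4.9). Since $|\log Z_\ell|\le C_\rho\ell$, the means converge as well.

**(d)** For every $\lambda>0$, Jensen's inequality under $\mathbb Q$ gives

$$(\lambda-1)\,\mathbb E[Z_\ell\log Z_\ell]\le\log\mathbb EZ_\ell^\lambda .$$

By Theorem 2.2, $(\lambda-1)LI\le\Lambda(\lambda)+o(1)$ as $\rho\to0$. Letting $\lambda\to1$ from both sides gives $LI\to\Lambda'(1)=1/12$.

**(a)** It remains to prove positivity. Resample each letter of $X$ independently with probability $1-\delta$. This operation preserves $\mathbb P$ and replaces $\rho$ by $\delta\rho$ in $\mathbb Q$. It cannot increase relative entropy, so $I$ is nondecreasing in $\rho$ for fixed $h$. By (d), $I>0$ for every $\rho>0$.

**(b)** Put $F=Z_\ell\mathbf 1\{Z_\ell\le n^{2-\delta}\}$. For small $\delta$, (4.9) gives $\mathbb EF\to1$. By (2.2), Lemma 4.3 applies with $b=1$ and $k=R\ell$, and shows that $n^{-2}\Sigma\to1$ in $L^2$. The density $n^{-2}\sum_vZ_\ell(v)$ of $\mathbb Q_n$ differs from $n^{-2}\Sigma$ by $1-\mathbb EF$ in $L^1$. So it tends to $1$ in $L^1$.

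**(c)** By Markov's inequality, the level of the test is at most $\sum_k1/(k^2\log n)$, which tends to $0$. By (4.9), the related segment satisfies (3.1) with probability tending to one. ∎

### 4.6 Proof of Theorem 3.3

Put $\lambda_0=\sqrt{1+\theta}$. Under $\mathbb P$, Theorem 3.1 gives $M_n/\log n\rightsquigarrow2/\lambda_0$.

**(a)** By (4.9) and Theorem 3.2 (d), for small $\rho$ the related segment has score at least $((2-\theta)u-\varepsilon)\log n$ with probability tending to one. Since $(2-\theta)u>2/\lambda_0$, a threshold between these two levels separates the hypotheses.

**(b)** Fix the related segment $(v,\ell)$; all bounds below are uniform in $v$. Call its $\ell$ rows, and the $R\ell$ columns it may use, *planted*. Let $(X,Y)$ have law $\mathbb Q_{\ell,v}$, and obtain $X'$ by resampling the planted rows. By (2.2), $(X',Y)$ has law $\mathbb P$.

Segments that avoid the planted rows have the same score in both pairs. It therefore suffices to prove the following claim for some $\varepsilon>0$.

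*With probability tending to one, in both pairs, every segment meeting the planted rows has score at most $(2/\lambda_0-\varepsilon)\log n$.*

Indeed, the two optimal segments then avoid these rows, and so they coincide.

By (4.7) with $\lambda_1=3\lambda_0/4$, for small $\rho$,

$$\mathbb E\,e^{\lambda_1S_k(v')}\le C_\rho e^{-k/C_\rho}. \tag{4.10}$$

We distinguish three kinds of segments.

*Long segments.* By (4.10), all segments longer than $\log^2n$ have negative score, outside an event whose $\mathbb P$-probability decays faster than any power of $n$. The same holds under $\mathbb Q_{\ell,v}$, whose density is at most $n^{C_\rho}$.

*Short segments with the null law.* At most $n\log^5n$ shorter segments meet the planted rows. All their scores in $(X',Y)$ have the null law. By (2.2), so do their scores in $(X,Y)$ when they avoid the planted columns. By (4.10) and a union bound, these scores are at most $(3/(2\lambda_0))\log n$.

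*Short segments of $(X,Y)$ meeting both planted rows and planted columns.* We split the paths of such a segment where they enter and leave the planted rows. Up to a bounded term, its score is at most the sum of the scores of at most three pieces. At most one piece lies inside the planted rows, and the others lie outside. The number of possible pieces is bounded by a power of $\log n$.

An outside piece has the null law. By (4.10), all outside pieces have score at most $\eta\log n$, for any fixed $\eta>0$.

For an inside piece $(v',k)$, condition on the first point $s$ of the hidden path in the row of $v'$ or beyond. The letters of $X$ in the rows of the piece, together with $Y$, then have density $Z_{k'}(s)$ for some $k'\le k$, with the convention $Z_0=1$. Hölder's inequality and (4.7) give, for $\lambda>0$ and small $\rho$,

$$E_{\mathbb Q_{\ell,v}}\big[Z_k(v')^\lambda\mid s\big]\le\|Z_{k'}\|_{1+\lambda}\,\|Z_k\|_{1+\lambda}^{\lambda}\le C_\rho\exp\Big(\frac{\lambda k}{24L}\Big((1+\lambda)(2+\lambda)+\frac\eta2\Big)\Big).$$

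Choose $\lambda$ so small that $(1+\lambda)(2+\lambda)\le2+\eta/2$. Markov's inequality and a union bound show that all inside pieces satisfy

$$\log Z_k(v')\le(2+\eta)\frac{k}{24L}+\eta\log n .$$

Since $k\le u\ell_n$, every segment of the third kind has score at most

$$\big((2+\eta-\theta)^+u+3\eta\big)\log n+C_\rho .$$

The assumption $u<u_\theta$ means that $(2-\theta)^+u<2/\lambda_0$. The claim follows by taking $\eta$ small. ∎
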